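# EXPANSIONS OF EVERY ORDER AND THEIR EXACT REMAINDERS IN THE CENTRAL LIMIT THEOREM FOR STUDENT'S $T$ STATISTIC

Claude

*Autonomous unpublished manuscript*

An asymptotic expansion of arbitrary order is obtained for the distribution of Student's $t$ statistic, assuming only that the data are centered and attracted to the normal law. Its first term is essentially the leading term of Hall and Wang, whose size is denoted by $\delta_n$. The $j$th term is shown to have exact order $\delta_n^j$. The error after $k$ terms has exact order $\delta_n^{k+1}$ plus one arithmetic term, which does not depend on $k$. That term can be dropped for nonsingular distributions, and it is evaluated for lattice distributions with finite variance. In particular, under Cramér's condition the remainder $o(\delta_n)+O(n^{-1})$ of Hall and Wang has exact order $\delta_n^2+n^{-1}$. An example shows that, below order $n^{-1/2}$, Studentized and non-Studentized sums can converge at different rates. An upper bound is also given for arbitrary independent summands, with a constant depending only on $k$.

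**1. Introduction.** Student's statistic is routinely applied to data that are not normal, and the accuracy of its normal approximation has a long literature. Giné, Götze and Mason (1997) proved that, for independent and identically distributed data, the limit is standard normal exactly when the data are centered and attracted to the normal law. For triangular arrays, see Li, Liu, Shao, Shi and Xu (2026). Bounds of Berry–Esseen type are due to Bentkus and Götze (1996) and Bentkus, Bloznelis and Götze (1996).

Approximations of higher order have relied on moments. Hall (1987) obtained Edgeworth expansions for nonsingular distributions under minimal moment conditions; see also Bloznelis and Putter (2002). Beckedorf and Rohde (2022) gave nonuniform versions for symmetric data, and Das (2026) and Jirak and Peer (2026) treat high-dimensional problems. Götze and van Zwet (2006) found the oscillating term of order $n^{-1/2}$ for the uniform distribution on $\{-1,0,1\}$.

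Without moment conditions, the sharpest result known to us is that of Hall and Wang (2004). They identified a leading term, of exact order $\delta_n$, and bounded the remainder by $o(\delta_n)+O(n^{-1/2})$. Their theorem gives no rate for the first part of this remainder and no description of the second. For ordinary sums, a remainder quadratic in $\delta_n$ is familiar from Hall (1982).

In this paper we keep the assumptions of Hall and Wang and resolve both parts of the remainder. We extend the leading term to an expansion of every order, and determine the exact size of each term and of each remainder. The lower bounds need no smoothness condition and contain no added term $n^{-1/2}$.

The expansion is of the type introduced for sums by Bergström (1951). We apply it to the sum and the sum of squares jointly, replacing an observation by a normal variable in the first and by a constant in the second. Smoothing by band-limited majorants goes back to Prawitz (1972). The lower bounds use the function $e^{z-z^2/2}$, which is known from self-normalized moderate deviations; see Jing, Shao and Wang (2003) and Wang (2011).

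**2. Main results.** Let $X,X_1,X_2,\ldots$ be independent and identically distributed. Put $S_n=\sum_{i\le n}X_i$, $V_n^2=\sum_{i\le n}X_i^2$ and $U=S_n/V_n$, with $0/0=0$. Student's statistic $T=S_n/(V_n^2-n^{-1}S_n^2)^{1/2}$ satisfies

$$P(T\le x)=P\{U\le x(1+x^2/n)^{-1/2}\},\tag{2.1}$$

so an expansion for $U$ is also one for $T$. Our basic assumption is

$$E(X)=0\ \text{ and $X$ is in the domain of attraction of the normal law.}\tag{2.2}$$

Let $\Phi$ and $\phi$ be the distribution function and density of a standard normal variable $N$, independent of the data. Write $\|\cdot\|$ for the supremum norm, and $\asymp$ when the ratio of two sequences is eventually bounded away from zero and infinity. Following Hall and Wang (2004), put $b_n=\sup\{x:nx^{-2}E[X^2I(|X|\le x)]\ge1\}$ and

$$\begin{aligned}\delta_n={}&nP(|X|>b_n)+nb_n^{-1}|E\{XI(|X|\le b_n)\}|\\&+nb_n^{-3}|E\{X^3I(|X|\le b_n)\}|+nb_n^{-4}E\{X^4I(|X|\le b_n)\},\\ L_n(x)={}&nE\big(\Phi[x\{1+(X/b_n)^2\}^{1/2}-X/b_n]-\Phi(x)\big).\end{aligned}$$

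They proved that, under (2.2), $\|L_n\|\asymp\delta_n\to0$ and

$$r_n:=\sup_x|P(T\le x)-\Phi(x)-L_n(x)|=o(\delta_n)+O(n^{-1/2}).\tag{2.3}$$

They also replaced $n^{-1/2}$ by $n^{-1}$ under Cramér's condition, which is the first of the following two conditions on $\chi(s,t)=Ee^{isX+itX^2}$:

$$\text{(C1)}\quad\limsup_{|s|\to\infty}|\chi(s,0)|<1,\qquad\qquad\text{(C2)}\quad\limsup_{|s|+|t|\to\infty}|\chi(s,t)|<1.$$

Condition (C2) holds whenever $X$ is nonsingular, that is, has an absolutely continuous component. For large $n$ we have $nE\{X^2I(|X|\le b_n)\}=b_n^2$. Hence $\delta_n\ge n^{-1}$, and $cn^{1/2}\le b_n\le n^{1/2+o(1)}$.

For $0\le i<n$ let $b_{ni}=(1-i/n)^{1/2}b_n$ and

$$G_{ni}(x)=E\,\Phi\{x(1+V_i^2/b_{ni}^2)^{1/2}-S_i/b_{ni}\}.$$

The terms of the expansion, and its remainders, are

$$L_{nj}=\binom nj\sum_{i=0}^j(-1)^{j-i}\binom jiG_{ni},\qquad R_{nk}(x)=P(U\le x)-\sum_{j=0}^kL_{nj}(x).$$

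Thus $L_{n0}=\Phi$, and $L_{n1}$ is $L_n$ with $b_{n1}$ in place of $b_n$. The term $L_{nj}$ involves only $j$ observations.

THEOREM 2.1. *Assume (2.2) and let $k\ge0$. There are $C,c>0$ such that, for all large $n$ and all $x$,*

$$|R_{nk}(x)|\le C(\delta_n^{k+1}+\varepsilon_n)e^{-cx^2},\tag{2.4}$$

*where $\varepsilon_n=b_n^{-1}$. One may take $\varepsilon_n=o(b_n^{-1})$ if $X$ is nonlattice, $\varepsilon_n=b_n^{-2}$ under* (C1), *and $\varepsilon_n=0$ under* (C2).

The term $\varepsilon_n$ has a single source. Fix an even Schwartz function $w$ whose Fourier transform equals $1$ on $[-\frac12,\frac12]$ and vanishes off $[-1,1]$. For a constant $\theta>0$ put

$$g(y)=I(y\ge0)-\int_{-\infty}^yw(z)\,dz,\qquad\Omega_n(x)=E\,g\{\theta(xV_n-S_n)\}.$$

Since $g$ decreases rapidly, $\Omega_n$ measures irregularity of the law of $xV_n-S_n$ on the scale of one observation.

THEOREM 2.2. *Assume (2.2), and let $\theta$ be sufficiently small, depending on the distribution of $X$. For each $j\ge1$ and $k\ge0$,*

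$$\|L_{nj}\|\asymp\delta_n^j,\qquad\|R_{nk}-\Omega_n\|=O(\delta_n^{k+1}),\tag{2.5}$$

$$\|R_{nk}\|\asymp\delta_n^{k+1}+\|\Omega_n\|.\tag{2.6}$$

*The right-hand side of (2.6) may be replaced by $\delta_n^{k+1}$ under* (C2), *and by $\delta_n^{k+1}+b_n^{-1}$ if $X$ is lattice.*

So the power of $\delta_n$ in (2.4) cannot be improved for any distribution. For example, if $P(|X|>x)\asymp x^{-2}$, then $\|R_{nk}\|\asymp(\log n)^{-k-1}$ for every $k$, with no smoothness condition.

The term $\varepsilon_n$ is $o(n^{-1/2})$ unless $X$ is lattice with finite variance. The next result treats that case. It omits only two-point laws, for which $V_n^2$ is an affine function of $S_n$ and the problem reduces to the binomial distribution. Let $\varpi(y)=\lfloor y\rfloor-y+\frac12$ and $\mu_r=E(X^r)$.

THEOREM 2.3. *Assume $E(X)=0$, $E(X^2)=1$, and that $X$ takes at least three values, all in $c_0+h\mathbb Z$, with $h$ maximal. Put*

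$$\tilde V_n=n^{1/2}+\tfrac12\{\mu_3x+(\mu_4-1-\mu_3^2)^{1/2}N\}$$

*if $\mu_4<\infty$, and $\tilde V_n=V_n$ otherwise. Then for each $k\ge0$, uniformly in $x$,*

$$R_{nk}(x)=hn^{-1/2}\phi(x)\,E\,\varpi\{(x\tilde V_n-nc_0)/h\}+O(\delta_n^{k+1})+o(n^{-1/2}).$$

We can now give the exact order of the remainder in (2.3).

THEOREM 2.4. *Under the conditions of Theorem 2.2, $r_n\asymp\delta_n^2+n^{-1}+\|\Omega_n\|$. In particular, $r_n\asymp\delta_n^2+n^{-1}$ under* (C1), *and $r_n\asymp\delta_n^2+b_n^{-1}$ if $X$ is lattice. Furthermore, there is a centered distribution on four points for which $\delta_n\asymp n^{-1}$ and, for large $n$,*

$$\sup_x|P(S_n/b_n\le x)-\Phi(x)|\le Cn^{-1},\qquad\sup_x|P(T\le x)-\Phi(x)|\ge cn^{-3/4}.\tag{2.7}$$

Hall and Wang showed that Studentized and non-Studentized sums converge at the same rate, up to order $n^{-1/2}$. By (2.7), that qualification cannot be removed. The example also shows that $\Omega_n$ can depend on Diophantine properties of the distribution. We do not evaluate it for general nonlattice laws.

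When moments exist, the expansion takes the Edgeworth form.

COROLLARY 2.5. *Assume* (C2), *$E(X)=0$, $E(X^2)=1$ and $E|X|^s<\infty$ for a real $s\ge2$. Let $m=\lfloor s\rfloor$, and let $p_r$ be the Edgeworth polynomials of $U$. For some $c>0$,*

$$\sup_xe^{cx^2}\Big|P(U\le x)-\Phi(x)-\sum_{r=1}^{m-2}n^{-r/2}p_r(x)\phi(x)\Big|=o(n^{-(s-2)/2}).$$

Hall (1987) has this for nonsingular $X$ and integer $s$, without the weight. Beckedorf and Rohde (2022, Theorem 1.1) have it for symmetric nonsingular $X$, with weight $(1+|x|)^m$ and an extra factor $(\log n)^{(s+2m)/2}$ on the right.

We conclude with an inequality that needs neither identical distributions nor a domain of attraction. Let $\xi_1,\ldots,\xi_n$ be independent. Put $I_i=I(|\xi_i|\le1)$ and $v_i=E(\xi_i^2I_i)$, and suppose the scale is such that $\sum v_i=1$. Let $S=\sum\xi_i$, $Q=\sum\xi_i^2$ and $\delta=\sum d_i$, where

$$d_i=P(|\xi_i|>1)+|E(\xi_iI_i)|+|E(\xi_i^3I_i)|+E(\xi_i^4I_i).$$

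For $B\subseteq\{1,\ldots,n\}$, let $S_B$ and $Q_B$ be the corresponding sums over $B$, and let $a_B=\sum_{i\notin B}v_i$. Define

$$L_j(x)=\sum_{|A|=j}\sum_{B\subseteq A}(-1)^{j-|B|}E\,\Phi\big[a_B^{-1/2}\{x(a_B+Q_B)^{1/2}-S_B\}\big],$$

$$R_k(x)=P(S/Q^{1/2}\le x)-\sum_{j=0}^kL_j(x),$$

$$\varepsilon=\sup\Big\{y\in(0,\tfrac12]:\sum_i\min_zE\{(\xi_i-z)^2I(|\xi_i|\le y)\}<y\Big\}.$$

For $\xi_i=X_i/b_n$, the quantities $\delta$, $L_j$ and $R_k$ become $\delta_n$, $L_{nj}$ and $R_{nk}$.

THEOREM 2.6. *If $2k\max v_i\le1$, then $\|R_k\|\le C_k(\delta^{k+1}+\varepsilon)$, where $C_k$ depends only on $k$.*

**3. Proofs.**

3.1. *Proof of Theorems* 2.1 *and* 2.6. We use the notation of Theorem 2.6, noting that $v_i^2\le d_i\le\delta$. Let $P_B$ be the law of $(S_B+a_B^{1/2}N,\ Q_B+a_B)$. For disjoint $A$ and $B$ put

$$\Delta_AP_B=\sum_{A'\subseteq A}(-1)^{|A\setminus A'|}P_{B\cup A'},\qquad\lambda_j=\sum_{|A|=j}\Delta_AP_\emptyset.$$

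For fixed $x$ let $H_j(y)=\lambda_j\{(s,q):s-xq^{1/2}\le y\}$, so that $H_j(0)=L_j(x)$. Also put $\eta=\sum E\{|\xi_i|(1-I_i)\}$, $\Lambda_0=\delta^{-1/16}$ and $\Gamma=\sum\Gamma_i$, where

$$\Gamma_i(t,r)=E(I_i)-|E(e^{it\xi_i+ir\xi_i^2}I_i)|.$$

The next two propositions are proved in Sections 3.5 and 3.6. Their constants do not depend on $n$ or on the distributions.

PROPOSITION 3.1. (i) *If $\rho\ge1$ and the partial derivatives of $f(s,q)$ of each order $m\ge0$ are bounded by $C_m\rho^m$, then*

$$\Big|Ef(S,Q)-\sum_{j\le k}\int f\,d\lambda_j\Big|\le C(\delta\rho^4)^{k+1}.\tag{3.1}$$

(ii) *Let $2j\max v_i\le1$. For $j\ge1$,*

$$|L_j(x)|\le C\delta^je^{-cx^2},\qquad|L_j'(x)|\le C(\delta+\eta)^je^{-cx^2},\tag{3.2}$$

*and $\eta$ may be omitted if $|x|\ge2j^{1/2}+3$. For $j,m\ge0$,*

$$\sup_{|y|\le1}|H_j'(y)|\le C\delta^je^{-cx^2},\qquad\|H_j^{(m)}\|\le C\{\delta(1+|x|)^4\}^j,\tag{3.3}$$

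$$\Big|\int e^{ity}\,dH_j(y)\Big|\le C\delta^jt^{8j}e^{-t^2/4}\quad\text{for }|t|\ge\max(1,|x|).\tag{3.4}$$

PROPOSITION 3.2. *Fix $K\ge1$ and $\alpha>0$. Let $\delta$ be sufficiently small, $|x|\le\Lambda_0$ and $\Lambda\ge1$. Suppose that*

$$\Gamma(t,r)\ge\alpha|t|^\alpha\quad\text{whenever }\Lambda_0\le|t|\le\Lambda\text{ and }|r|\le2(1+|x|)|t|.\tag{3.5}$$

*Then, with constants depending only on $K$ and $\alpha$,*

$$|R_K(x)|\le C(\delta^{K/2}+\Lambda^{-1}e^{-cx^2}+\Lambda^{-2}),\tag{3.6}$$

$$|R_K(x)-E\,g\{\Lambda(xQ^{1/2}-S)\}|\le C(\delta^{K/2}+\Lambda^{-K}).\tag{3.7}$$

We first show that (3.5) holds with $\alpha=1/192$ whenever $\Lambda\le1/(17\varepsilon)$. Put $y=1/(16|t|)\in(\varepsilon,\frac12]$ and $\varrho(u)=tu+ru^2$. Since $|r|\le4t^2$, we have $|\varrho|\le1$ and $|\varrho'|\ge|t|/2$ on $[-y,y]$. Now

$$\Gamma_i(t,r)\ge\min_\beta E\big([1-\cos\{\varrho(\xi_i)-\beta\}]\,I(|\xi_i|\le y)\big).$$

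The minimum is attained at the argument of $E\{e^{i\varrho(\xi_i)}I(|\xi_i|\le y)\}$, which equals $\varrho(z)$ for some $z\in[-y,y]$. Since $1-\cos\beta\ge\beta^2/3$ for $|\beta|\le2$, the definition of $\varepsilon$ gives $\Gamma(t,r)\ge t^2y/12=|t|/192$.

If $\delta$ or $\varepsilon$ exceeds a small constant, Theorem 2.6 follows from (3.2). Otherwise take $K=2k+2$ and $\Lambda=1/(17\varepsilon)$ in (3.6). This gives $|R_K(x)|\le C(\delta^{k+1}+\varepsilon)$ for $|x|\le\Lambda_0$. The bound extends to all $x$ by (3.2) and monotonicity of the distribution function. Finally $\|R_k-R_K\|\le C\delta^{k+1}$ by (3.2). This proves Theorem 2.6.

Now assume (2.2) and let $\xi_i=X_i/b_n$. The function $\sigma^2(z)=E\{X^2I(|X|\le z)\}$ is slowly varying, and $zE\{|X|I(|X|>z)\}=o\{\sigma^2(z)\}$. Hence $\eta\to0$. By Potter's bounds [Bingham, Goldie and Teugels (1987), Theorem 1.5.6], there is a $z_0$ such that, for $z_0\le z\le b_n$,

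$$\min_\beta E\{(X-\beta)^2I(|X|\le z)\}\ge0.9\,\sigma^2(z)\ge0.8\,(z/b_n)^{1/2}\sigma^2(b_n).$$

Therefore $\varepsilon\le z_0/b_n$, and (3.5) holds with $\Lambda=\theta b_n$ for any $\theta\le1/(17z_0)$.

For $|t|\ge\theta b_n$ we use

$$\Gamma(t,r)\ge n\{1-|\chi(t/b_n,r/b_n^2)|\}-2\delta_n.$$

Note that $\chi(s,s')\to\chi(s,0)$ uniformly in $s$ as $s'\to0$, and that $|x|\le\Lambda_0\le n^{1/16}$. So for large $n$ the expression in braces is bounded away from zero, on the remaining part of the range in (3.5), in each of these cases:

- $X$ is nonlattice and $\Lambda=Mb_n$, for any fixed $M$;
- (C1) holds and $\Lambda=c_1b_n^2/(1+|x|)$, with $c_1$ small;
- (C2) holds and $\Lambda=n^K$.

In each case (3.5) holds for large $n$, with $\alpha$ depending only on $K$. Taking $K=4k+4$ in (3.6), we obtain for $|x|\le\Lambda_0$

$$|R_{nK}(x)|\le C\{\varepsilon_n(1+|x|)e^{-cx^2}+\delta_n^{2k+2}+\varepsilon_n^2(1+|x|)^2\}.\tag{3.8}$$

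In the nonlattice case $\varepsilon_n=1/(Mb_n)$ and $C$ is independent of $M$, so we may let $M\to\infty$ slowly.

By Theorem 2.5 of Giné, Götze and Mason (1997), $\sup_nEe^{cU^2}<\infty$ for some $c>0$. With (3.2) this gives $|R_{nK}(x)|\le Ce^{-cx^2}$ for all $x$. In particular, (3.8) holds for $|x|>\Lambda_0$ too. Combine the two bounds by the inequality $\min(a+b,d)\le a+(bd)^{1/2}$, and apply (3.2) to $L_{n,k+1},\ldots,L_{nK}$. This proves (2.4).

3.2. *Proof of Theorem* 2.2. The following proposition is proved in Section 3.7.

PROPOSITION 3.3. *For each $j\ge1$ there are a constant $c>0$ and a finite set $\mathcal S_j\subset\{|x|\ge2j^{1/2}+4\}$, depending only on $j$, with the following property. If the $\xi_i$ are identically distributed and $n\ge2j$, then some $x\in\mathcal S_j$ satisfies $|L_j(x)|\ge c\delta^j$ and, when $j$ is even, also $xL_j(x)<0$.*

Together with (3.2), this gives $\|L_{nj}\|\asymp\delta_n^j$.

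Fix a smooth function $\kappa\ge\frac12$ that is constant for $q\le0$, equals $q^{1/2}$ for $q\ge\frac12$, and satisfies $0\le\kappa'\le1$. Markov's inequality and the bound $e^{-z}\le1-z+z^2/2$, for $z\ge0$, give

$$P\{\kappa(Q)\ne Q^{1/2}\}\le P(Q<\tfrac12)\le\inf_{t>0}e^{-t/2+t^2\delta/2}=e^{-1/(8\delta)}.\tag{3.9}$$

Apply Proposition 3.3 with $j=k+1$. By (3.2), $L_{n,k+1}$ has constant sign and modulus at least $c\delta_n^{k+1}/2$ on an interval of fixed length about the point obtained. Let $\omega$ be a translate of a fixed smooth probability density, supported in that interval. All derivatives of $f(s,q)=\int\omega(x)I\{s\le x\kappa(q)\}\,dx$ are bounded, because $|s|\le C\kappa(q)$ where they do not vanish. By (3.1) and (3.9),

$$\int\omega R_{nk}=\int\omega L_{n,k+1}+O(\delta_n^{k+2}).\tag{3.10}$$

Hence $\|R_{nk}\|\ge c\delta_n^{k+1}$ for large $n$.

Next take $\Lambda=\theta b_n$ and $K=2k+2$ in (3.7). Since $b_n^{-2}=O(\delta_n)$, we get $R_{nk}(x)-\Omega_n(x)=O(\delta_n^{k+1})$ for $|x|\le\Lambda_0$. For $|x|>\Lambda_0$ each of the two functions is $O(\delta_n^{k+1})$. For $R_{nk}$ this follows from (2.4). For $\Omega_n$, note that $|U|\le|x|/2$ and $Q\ge\frac12$ outside an event of probability $O(\delta_n^{k+1})$, and then $|xV_n-S_n|\ge b_n/4$. This proves (2.5) and (2.6). The statement under (C2) follows from (2.4).

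It remains to show that $\|R_{nk}\|\ge c/b_n$ when $X$ has maximal span $h$. Gnedenko's local limit theorem [Ibragimov and Linnik (1971), Theorem 4.2.1] states that $b_nP(S_n=s)-h\phi(s/b_n)\to0$, uniformly over the lattice of $S_n$. Choose $s_n$ in that lattice with $|s_n|\le h$, and fix a small $\beta>0$.

Split the sample into two halves. If $|Q-1|>\beta$, then the contribution of one half to $Q$ differs from $\frac12$ by more than $\beta/2$, an event of probability $o(1)$. The sum of the other half takes any given value with probability $O(b_n^{-1})$. Hence

$$P(S_n=s_n,\ |Q-1|\le\beta)\sim h\phi(0)/b_n.$$

On this event $U$ lies in a nonrandom interval of length at most $C\beta/b_n$. By (3.2), $\sum_{j\le k}L_{nj}$ has a uniformly bounded derivative. Taking $\beta$ small gives the claim.

3.3. *Proof of Theorem* 2.3. By (2.4) we may keep $x$ bounded. By (2.5) it then suffices to evaluate $\Omega_n(x)$, and we may assume $\theta h<2\pi$. We have

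$$\sum_{m\in\mathbb Z}g\{\theta(y-mh)\}=\varpi(y/h).\tag{3.11}$$

Indeed, both sides are periodic and right-continuous, with mean zero and unit jumps on $h\mathbb Z$, and by Poisson summation both have slope $-1/h$.

Fix $M$ so large that $P(|X|\le M)>\frac12$ and the law of $X$ given $|X|\le M$ has span $h$ and at least three atoms. Let $\mathcal F$ be generated by the variables $X_iI(|X_i|>M)$. Put $S^\circ=E(S_n\mid\mathcal F)$, $V^\circ=E(V_n^2\mid\mathcal F)^{1/2}$ and

$$(Z_1,Z_2)=n^{-1/2}(S_n-S^\circ,\ V_n^2-V^{\circ2}).$$

Given $\mathcal F$, this is a normalized sum of $n'$ independent, identically distributed, bounded and centered vectors. Almost surely $n'/n\to P(|X|\le M)$ and $n^{-1/2}V^\circ\to1$. The event $n'<n/2$ has exponentially small probability and will be ignored. Let $p$ be the limiting normal density of $(Z_1,Z_2)$, and $(\sigma_{ab})$ its nonsingular covariance matrix.

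Uniformly in $s\in nc_0+h\mathbb Z$ and in $y$,

$$n^{1/2}P(S_n=s,\ |Z_2|\ge|y|\mid\mathcal F)\le C(1+|y|)^{-4},\tag{3.12}$$

$$n^{1/2}P(S_n=s,\ Z_2\le y\mid\mathcal F)-h\int_{-\infty}^yp\{n^{-1/2}(s-S^\circ),z\}\,dz\to0\quad\text{a.s.}\tag{3.13}$$

For (3.12), split the $n'$ observations into halves as in Section 3.2 and use fourth moments. For (3.13), fix $r$ and write $E\{e^{irZ_2}I(S_n=s)\mid\mathcal F\}$ as a Fourier integral of $E(e^{itZ_1+irZ_2}\mid\mathcal F)$ over $|t|\le\pi n^{1/2}/h$. That function converges to the normal characteristic function, and it is bounded by $e^{-ct^2}$ for large $n$ because the span is maximal. Dominated convergence and the continuity theorem give (3.13), uniformly in $y$ since the limit is continuous.

Since $V^{\circ2}\ge cn$, we have $|V_n-V^\circ|\le C|Z_2|$. So by (3.12) the event $S_n=s$ contributes at most $C(1+|xV^\circ-s|)^{-4}$ to $n^{1/2}E[g\{\theta(xV_n-S_n)\}\mid\mathcal F]$. Also, $V_n-V^\circ$ is an increasing function of $Z_2$, equal to $Z_2/2+o(1)$ for bounded $Z_2$, and $g$ has bounded variation. We may therefore apply (3.13) for each $s$, sum using (3.11), and take expectations. Uniformly for bounded $x$,

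$$n^{1/2}\Omega_n(x)=hE\int p(x-n^{-1/2}S^\circ,z)\,\varpi\Big\{\frac{x(V^\circ+z/2)-nc_0}h\Big\}\,dz+o(1).\tag{3.14}$$

Now let $M\to\infty$ after $n\to\infty$. Then $\sigma_{11}\to1$ and $n^{-1}E(S^{\circ2})=1-\sigma_{11}\to0$. The function $p(y,\cdot)$ is the $N(0,\sigma_{11})$ density at $y$, multiplied by the normal density with mean $\sigma_{12}y/\sigma_{11}$ and variance $\sigma_{22}-\sigma_{12}^2/\sigma_{11}$. In (3.14) the first factor may be replaced by $\phi(x)$. Since $\varpi$ is bounded, the second may be replaced by any density close to it in $L^1$.

If $\mu_4<\infty$, then $\sigma_{12}\to\mu_3$, $\sigma_{22}\to\mu_4-1>\mu_3^2$ and

$$E(V^\circ-n^{1/2})^2\le\operatorname{var}E(X_1^2\mid\mathcal F)\to0.$$

So the law of $V^\circ+z/2$ in (3.14) approaches that of $\tilde V_n$ in total variation, in probability.

If $\mu_4=\infty$, then $\sigma_{22}\to\infty$. Moreover $\sigma_{12}^2=o(\sigma_{22})$, because for every $M_0$

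$$E\{|X|^3I(|X|\le M)\}\le M_0+[E\{X^2I(|X|>M_0)\}\,E\{X^4I(|X|\le M)\}]^{1/2}.$$

Thus the second factor may be replaced by the $N(0,\sigma_{22})$ density, which is that of the conditional limit law of $Z_2$. The integral against this density equals $E[\varpi\{(xV_n-nc_0)/h\}\mid\mathcal F]+o(1)$ as $n\to\infty$, since the integrands have uniformly bounded variation on compact sets. This completes the proof.

3.4. *Proof of Theorem* 2.4. Put $x'=x(1+x^2/n)^{-1/2}$. Uniformly in $x$,

$$\Phi(x')-\Phi(x)=-x'^3\phi(x')/(2n)+o(n^{-1}),\qquad L_{n1}(x')-L_{n1}(x)=o(n^{-1}),$$

the second by (3.2). With $\psi(u,a)=\Phi[a^{-1/2}\{x(a+u^2)^{1/2}-u\}]$,

$$L_n(x)-L_{n1}(x)=\int_{1-1/n}^1nE\,\partial_a\psi(X/b_n,a)\,da.$$

Both $\partial_a\psi$ and $\partial_u^2\partial_a\psi$ vanish at $u=0$, and the derivatives of $\psi$ are bounded uniformly in $x$ and $u$ (see Section 3.5). By Taylor's formula the integral is $O(\delta_n/n)$. Hence, by (2.1) and (2.4),

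$$r_n=\sup_x|R_{n1}(x)-x^3\phi(x)/(2n)|+o(n^{-1}).$$

In (3.10) with $k=1$, the functions $L_{n2}(x)$ and $-x^3\phi(x)$ have the same sign on the support of $\omega$. So they cannot cancel, and $r_n\ge c/n$. It follows that $r_n\asymp\|R_{n1}\|+n^{-1}$. Theorems 2.1 and 2.2 now give the assertions about $r_n$.

For the example let $\vartheta=3^{1/2}-2$, so that $(2+2\vartheta)^2=2+2\vartheta^2$. Let $(N_1,N_2)$ take the values $(0,0)$, $(1,0)$, $(0,1)$ and $(2,2)$, each with positive probability. Put $X_0=N_1+\vartheta N_2$ and $X=X_0-EX_0$. Then $X_0^2=N_1+\vartheta^2N_2$. The third moment of $X$ is positive when nearly all mass is at the smallest value, and negative when nearly all is at the largest. So we may choose the probabilities to make $\mu_3=0$, and then $\delta_n\asymp n^{-1}$.

Write $\langle y\rangle$ for the distance from $y$ to $\mathbb Z$. Since $\vartheta$ is a quadratic irrational, $\langle m\vartheta\rangle\ge c/m$ for $m\ge1$. Also,

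$$|\chi\{2\pi(m+z),0\}|\le\exp\{-c(z^2+\langle m\vartheta\rangle^2)\}\quad\text{for }|z|\le\tfrac12.$$

As $\mu_3=0$, Esseen's smoothing inequality bounds the first distance in (2.7) by

$$Cn^{-1}+Cn^{-1/2}\sum_{1\le m\le n^{1/2}}m^{-1}e^{-cn\langle m\vartheta\rangle^2}.$$

For $M\le m<2M$, the points $m\vartheta$ are $c/M$-separated modulo $1$, from each other and from $0$. Such a block contributes at most $2M^{-1}\sum_{l\ge1}e^{-cnl^2/M^2}\le CM/n$ to the sum. Adding over dyadic $M$ gives the first part of (2.7).

The vector $(S_n,V_n^2)$ is an invertible affine image of a sum of $n$ copies of $(N_1,N_2)$. By the bivariate local limit theorem, each point of its lattice within $O(n^{1/2})$ of $(0,n\mu_2)$ has probability at least $c/n$.

Dirichlet's theorem gives integers $m_1$ and $1\le m_2\le n^{1/4}$ with $|m_1+m_2\vartheta|\le n^{-1/4}$, and then $m_2\ge cn^{1/4}$. The corresponding lattice step $(\alpha,\beta)$ satisfies $|\alpha|\le n^{-1/4}$ and $|\beta|\asymp n^{1/4}$. Choose a lattice point $(s,q)$ within $O(1)$ of $(2n\mu_2\alpha/\beta,\ n\mu_2)$. For integers $0\le l\le n^{1/4}$,

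$$\frac{s+l\alpha}{(q+l\beta)^{1/2}}=\frac s{q^{1/2}}+\frac l{q^{1/2}}\Big(\alpha-\frac{s\beta}{2q}\Big)+O(n^{-1})=\frac s{q^{1/2}}+O(n^{-1}).$$

Thus $U$, and hence $T$, falls in an interval of length $O(n^{-1})$ with probability at least $cn^{-3/4}$. This proves (2.7).

3.5. *Proof of Proposition* 3.1. Fix $A$ with $|A|=j$. For $u=(u_i)_{i\in A}$ and bounded $f$ put

$$\psi(u,a)=Ef\Big(s_0+\sum u_i+a^{1/2}N,\ q_0+|u|^2+a\Big).$$

In every case used below $\psi$ is smooth, and the heat equation gives

$$\partial_a\psi=\tfrac12\partial_{u_i}^2\psi\quad\text{wherever }u_i=0.\tag{3.15}$$

Let $e_i$ denote evaluation at $u_i=0$, and define

$$(D_i\psi)(a)=E\{\psi(u,a)|_{u_i=\xi_i}\}-(e_i\psi)(a+v_i).$$

Then $\int f\,d\Delta_AP_B$ is the expectation of $(\prod_{i\in A}D_i)\psi$ at $a=a_{A\cup B}$, with $(s_0,q_0)=(S_B,Q_B)$.

Let $\gamma\ge1$. By (3.15) and Taylor's formula in $a$,

$$D_i=\ell_{i,\gamma}-(\beta_{i,\gamma}\partial_a+v_i^2J_i\partial_a^2)e_i.\tag{3.16}$$

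Here $\beta_{i,\gamma}=E\{\xi_i^2I(\gamma^{-1}<|\xi_i|\le1)\}$, $J_iF(a)=\int_0^1(1-t)F(a+tv_i)\,dt$, and $\ell_{i,\gamma}$ acts on the variable $u_i$ by

$$\ell_{i,\gamma}F=E\{F(\xi_i)-F(0)-\tfrac12F''(0)\xi_i^2I(|\xi_i|\le\gamma^{-1})\}.$$

Operators with different indices commute and preserve (3.15) in the remaining variables. So (3.16) may be substituted in each factor of the product.

Take $\gamma=1$, so that $\beta_{i,1}=0$. By Taylor's formula, $\ell_{i,1}F$ is a sum of integrals of $F,F',F'''$ and $F^{(4)}$ against signed measures of total variation at most $2d_i$ altogether. The derivatives are needed only on $[-1,1]$. Since $v_i^2\le d_i$,

$$\Big|\prod_{i\in A}D_i\,\psi\Big|\le3^j\,[\psi]\prod_{i\in A}d_i.\tag{3.17}$$

Here $[\psi]$ is the supremum of $|\partial_u^\alpha\partial_a^m\psi|$ over $|\alpha|+2m\le4j$, with each differentiated $u_i$ restricted to $[-1,1]$. If those derivatives are bounded by $C\prod(1+|u_i|)$ instead, the same argument gives the bound $C\prod[d_i+E\{|\xi_i|(1-I_i)\}]$.

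For (i), the law of $(S,Q)$ is $\sum_{A'}\Delta_{A'}P_\emptyset$, summed over all subsets. Group the sets with more than $k$ elements according to their $k+1$ largest elements. This gives

$$P_{\{1,\ldots,n\}}-\sum_{j\le k}\lambda_j=\sum_{|A|=k+1}\Delta_AP_{\{i:\,i<\min A\}}.$$

Differentiating $\psi$ in $a$ applies $\partial_q+\frac12\partial_s^2$ to $f$. Hence $[\psi]\le C\rho^{4(k+1)}$, and (3.1) follows from (3.17).

For (ii) we have $s_0=q_0=0$ and $a\in[\frac12,1]$. The function corresponding to $H_j(y)$ is $\psi=\Phi(a^{-1/2}z)$, where

$$z=y+xr-\sum u_i,\qquad r=(a+|u|^2)^{1/2}.$$

All derivatives of $z$ in $(u,a)$ of positive order are $O(1+|x|)$. So each derivative of $\psi$ of positive order is at most $C(1+|x|)^me^{-z^2/4}$, where $m$ counts the differentiations in $(u,a)$. This gives the second bound in (3.3).

If $|x|\ge2j^{1/2}+3$ and $|y|\le1$, then $z$ has the sign of $x$ and $|z|\ge|x|r/2\ge|x|/3$. Hence, for all $x$ and $|y|\le1$, the function $\psi-I(x>0)$ and its derivatives in $(u,a,y)$ are $O(e^{-cx^2})$. As $D_i$ annihilates constants, (3.17) gives the first bounds in (3.2) and (3.3).

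Differentiation in $x$ adds a factor $r$. If $|x|\ge2j^{1/2}+3$, we absorb it by $r\le|z|$. Otherwise we use $r\le\prod(1+|u_i|)$ and the variant of (3.17). This completes (3.2). For (3.4), apply (3.17) to $\psi=\exp\{-at^2/2+it(\sum u_i-xr)\}$.

3.6. *Proof of Proposition* 3.2. Put $Y=S-x\kappa(Q)$ and $H=\sum_{j\le K}H_j$. For small $\delta$, the measures $\lambda_0,\ldots,\lambda_K$ are carried by $\{q\ge\frac12\}$, where $\kappa(q)=q^{1/2}$. By (3.9), we may replace $R_K(x)$ by $P(Y\le0)-H(0)$, and $xQ^{1/2}-S$ by $-Y$.

Let $W(y)=\int_y^\infty w=I(y\le0)-g(-y)$. Let $p$ be the convolution of $(1+y^2)^{-1}$ with a Schwartz probability density whose Fourier transform vanishes off $[-1,1]$. Then $p(y)$ is of exact order $(1+y^2)^{-1}$. For a suitable $C_0$, the functions $W_\pm=W\pm C_0p$ satisfy

$$W_-(y)\le I(y\le0)\le W_+(y),\qquad|W_\pm(y)-I(y\le0)|\le C(1+y^2)^{-1}.$$

We claim that, for each $W_*\in\{W,W_+,W_-\}$,

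$$\Big|EW_*(\Lambda Y)-\int W_*(\Lambda y)\,dH(y)\Big|\le C\delta^{K/2}.\tag{3.18}$$

This implies (3.6), because by (3.3)

$$\int(1+\Lambda^2y^2)^{-1}|H'(y)|\,dy\le C(\Lambda^{-1}e^{-cx^2}+\Lambda^{-2}).$$

It also implies (3.7). Indeed, all moments of $w$ of positive order vanish, so by (3.3)

$$\int W(\Lambda y)\,dH(y)=\int H(z/\Lambda)w(z)\,dz=H(0)+O(\Lambda^{-K}).$$

To prove (3.18), write $W_*(\Lambda y)=W_0(y)+W_1(y)$, where $W_0$ is the convolution of $W_*(\Lambda\,\cdot)$ with $2\Lambda_0w(2\Lambda_0\,\cdot)$. Then $\|W_0^{(m)}\|\le C_m\Lambda_0^m$. So (3.1) applies to $W_0\{s-x\kappa(q)\}$ with $\rho=\Lambda_0^2$, for which $\delta\rho^4=\delta^{1/2}$. This deals with $W_0$.

The function $W_1$ vanishes at infinity. Its derivative has a bounded Fourier transform supported in $\Lambda_0\le|t|\le\Lambda$. Hence $W_1$ contributes at most

$$C\int_{\Lambda_0\le|t|\le\Lambda}\Big(|Ee^{itY}|+\Big|\int e^{ity}\,dH(y)\Big|\Big)\frac{dt}{|t|}.$$

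In view of (3.4), it suffices to show that, on this range and for every $m$,

$$|Ee^{itY}|\le Ct^2e^{-\alpha|t|^\alpha}+C_m|t|^{-m}.\tag{3.19}$$

Let $\omega_0$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. For $q_0\ge0$ write

$$\omega_0(q)e^{-q}e^{-itx\kappa(q_0+q)}=\int e^{irq}F_{q_0}(r)\,dr.$$

Clearly $|F_{q_0}|\le C$. In the Fourier integral for $F_{q_0}(r)$ the phase is $-r\{q+(tx/r)\kappa(q_0+q)\}$. If $|r|\ge2(1+|x|)|t|$, the function in braces has first derivative in $[\frac12,\frac32]$ and bounded higher derivatives. Repeated integration by parts then gives $|F_{q_0}(r)|\le C_m|r|^{-m-1}$, uniformly in $q_0$.

Decompose $Ee^{itY}$ according to the set $A=\{i:|\xi_i|>1\}$, and use this representation with $q_0=Q_A$ and $q=Q-Q_A$. Independence and summation over $A$ give

$$|Ee^{itY}|\le\int\sup_{q_0}|F_{q_0}(r)|\prod_i\big\{P(|\xi_i|>1)+|E(e^{it\xi_i+(1+ir)\xi_i^2}I_i)|\big\}\,dr.$$

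Since $e^z-1\le2z$ on $[0,1]$, the $i$th factor is at most $1-\Gamma_i(t,r)+2v_i$. So the product is at most $e^{2-\Gamma(t,r)}\le e^2$. Now (3.5) gives (3.19).

3.7. *Proof of Proposition* 3.3. Constants in this section depend only on $j$. Let $\nu$ be $n$ times the law of $\xi_1$. For $\gamma\ge1$ put

$$t_r=\gamma^r\int_{|u|\le1/\gamma}u^r\,d\nu\quad(r=1,3),\qquad t_4=\int\min(1,\gamma^4u^4)\,d\nu,$$

and $d(\gamma)=|t_1|+|t_3|+t_4$. Then $d(1)=\delta$. By Taylor's formula and the Cauchy–Schwarz inequality,

$$|n\ell_{i,\gamma}F|\le2d(\gamma)\max_{r\le4}\gamma^{-r}\|F^{(r)}\|,\qquad n\beta_{i,\gamma}+nv_i^2\le\{\delta d(\gamma)\}^{1/2}+\delta.\tag{3.20}$$

As in Section 3.5, such bounds multiply when the operators act on different variables.

We first show that the normal tail factorizes for large $x$. Let $\bar\Phi=1-\Phi$, $\mathcal E(z)=e^{z-z^2/2}$ and, for $z\in\mathbb R^j$,

$$\Psi_x(z)=\frac{\bar\Phi\{x+\zeta_x(z)/x\}}{\bar\Phi(x)},\qquad\zeta_x(z)=x^2\{(1+|z|^2/x^2)^{1/2}-1\}-\sum z_i.$$

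As $x\to\infty$, $\zeta_x\to|z|^2/2-\sum z_i$ locally uniformly, with all derivatives. The derivatives of positive order are $O(1+|z|)$. For large $x$,

$$\zeta_x(z)\ge\tfrac13\min(|z|^2,x|z|)-j^{1/2}|z|\ge|z|-C.$$

Since

$$\frac{\bar\Phi(x+\zeta/x)}{\bar\Phi(x)}=\frac{\phi(x)}{x\bar\Phi(x)}\int_\zeta^\infty e^{-t-t^2/(2x^2)}\,dt,$$

it follows that

$$\Psi_x(z)\to\prod_{i\le j}\mathcal E(z_i)\quad\text{in the Schwartz space, as }x\to\infty.\tag{3.21}$$

Define

$$M(x)=-\operatorname{sgn}(x)\,n^j\binom nj^{-1}\frac{L_j(x)}{\bar\Phi(|x|)}.$$

For $x>0$, $M(x)$ is the value at $a_0=1-j/n$ of $\prod_{i\le j}(nD_i)$ applied to $\Psi_x(a^{-1/2}xu)$. Changing the sign of the $\xi_i$ turns $M(x)$ into $M(-x)$. It suffices to find $x$, in a fixed finite set of large points, such that $|M(x)-\lambda^j|\le|\lambda|^j/2$ for some real $\lambda$ with $|\lambda|\ge c\delta$. For $x>0$ we use (3.16) with $\gamma=a_0^{-1/2}x$.

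*Case* 1: $d(\gamma)\ge C_1\delta$, *where $C_1$ and $x$ are large.* Put $\Xi(t)=\int\{\mathcal E(tu)-1\}\,d\nu(u)$. We have

$$\mathcal E(z)=1+z-\tfrac13z^3+O(z^4),\qquad\mathcal E(z)+\mathcal E(-z)-2=2(e^{-z^2/2}\cosh z-1)\le-c\min(1,z^4).$$

Hence $\Xi(\gamma)+\Xi(-\gamma)\le-ct_4$, and $\Xi(m\gamma)=mt_1-\frac13m^3t_3+O(t_4)$ for $m=1,2$. It follows that $|\Xi(m\gamma)|\ge c\,d(\gamma)$ for some $m\in\{1,-1,2\}$.

Because $\mathcal E''(0)=0$, the functional $n\ell_{i,\gamma}$ maps $\mathcal E(m\gamma\,\cdot)$ to $\Xi(m\gamma)$. So (3.16), (3.20) and (3.21) give

$$|M(mx)-\Xi(m\gamma)^j|\le C\{C_1^{-1/2}+o(1)\}\,d(\gamma)^j,$$

where $o(1)\to0$ as $x\to\infty$, uniformly in $n$ and $\nu$. Thus there are constants $C_1\ge1$ and $x_0\ge2j^{1/2}+4$ such that $mx$ is a point of the required kind whenever $x\ge x_0$ and $d(\gamma)\ge C_1\delta$.

Now let $C_2\ge x_0$ be a large integer. For $1\le l\le2C_2+1$ put $x_l=C_2^l$ and $\gamma_l=a_0^{-1/2}x_l$, and let $\mathcal S_j$ consist of the points $\pm x_l$ and $2x_l$. If Case 1 applies to some $x_l$, we are done.

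*Case* 2: $d(\gamma_l)<C_1\delta$ *for every $l$.* The $C_2$ sets $\{\gamma_{l+1}^{-1}<|u|\le\gamma_{l-1}^{-1}\}$, with $l$ even, are disjoint and have total $\nu$-measure less than $C_1\delta$. Choose one of measure at most $C_1\delta/C_2$. For this $l$ put $x=x_l$, $\gamma=\gamma_l$ and $p=\nu(|u|>C_2/\gamma)\le C_1\delta$. Then

$$\delta\le d(C_2\gamma)/C_2+3\nu\{|u|>(C_2\gamma)^{-1}\}\le3p+4C_1\delta/C_2.$$

So $p\ge\delta/4$ if $C_2\ge16C_1$.

Suppose that $|F^{(r)}(u)|\le\gamma^r/(1+\gamma|u|)$ for $r\le4$. Split the integral defining $n\ell_{i,\gamma}F$ at $|u|=(C_2\gamma)^{-1}$ and $|u|=C_2/\gamma$. The inner part is at most $d(C_2\gamma)/C_2$ in modulus, the middle part is at most $3C_1\delta/C_2$, and the outer part is within $p/C_2$ of $-pF(0)$. Hence

$$|n\ell_{i,\gamma}F+pF(0)|\le5C_1\delta/C_2.$$

By (3.20) and (3.21), we may therefore replace each $n\ell_{i,\gamma}$ by $-pe_i$ in the formula for $M(x)$, with total error at most $C(C_1\delta)^j/C_2$. After this replacement only the values at $u=0$ are used. These equal $\Psi_x(0)=1$ for every $a$, so all terms containing $\partial_a$ vanish. Thus

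$$|M(x)-(-p)^j|\le C(C_1\delta)^j/C_2.$$

Choosing $C_2$ large completes the proof.

3.8. *Proof of Corollary* 2.5. Put $\eta_n=n^{-(s-2)/2}$. Dominated convergence gives $b_n^2=n\{1+o(\eta_n)\}$, $nE\min(1,|\xi_1|^{m+1})=o(\eta_n)$ and

$$nE(\xi_1^rI_1)=n^{1-r/2}\mu_r+o(\eta_n),\qquad1\le r\le m.$$

Also $\delta_n=O(n^{-1/2})+o(\eta_n)$, so $R_{nm}(x)=o(\eta_n)e^{-cx^2}$ by Theorem 2.1. By Taylor's formula,

$$n\ell_{i,1}F=\sum_{r=3}^mn^{1-r/2}\mu_r\frac{F^{(r)}(0)}{r!}+o(\eta_n)\max_{r\le m+1}\|F^{(r)}\|.$$

Insert this in (3.16), for $1\le j\le m$, and expand in $a$ about $1$. By Section 3.5, $\psi-I(x>0)$ and all its derivatives in $(u,a)$ are $O(e^{-cx^2})$. At $(u,a)=(0,1)$, each derivative of positive order is a polynomial in $x$ times $\phi(x)$. Since $n^{-(m-1)/2}=o(\eta_n)$, we obtain an expansion of the stated form.

The coefficients of the $r$th polynomial are universal polynomials in $\mu_3,\ldots,\mu_{r+2}$. By uniqueness of asymptotic expansions, they agree with those of $p_r$ for every nonsingular law having all moments, and hence identically.
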